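\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dnt}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\intO}{\int_\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The critical diffusion exponent in a quasilinear fully parabolic Keller--Segel system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the Neumann problem for
$u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+au-\mu u^2$,
$\tau v_t=\Delta v-v+u$ in a smooth bounded domain of $\mathbb R^n$, where $\tau>0$ and $\phi(s)$ grows like $s^p$ with $p>0$. We prove that arbitrarily weak logistic damping prevents blow-up if and only if $p\ge1-\frac4n$. In this range, which contains every $p>0$ when $n\le4$, all solutions are global and bounded for all $\chi,\mu>0$. This was previously known for $p>1-\frac4{n+2}$. If $0<p<1-\frac4n$ and $\mu$ is small, then in any ball there are radial solutions which blow up in finite time.

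\medskip
\noindent{\bf Mathematics Subject Classification}: 92C17; 35K55; 35B33; 35B44; 35B45.

\section{Introduction}

This paper concerns the quasilinear chemotaxis-growth system
\begin{equation}\label{KS}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+g(u), &(x,t)\in\Om\times(0,T),\\[3pt]
\tau v_t=\Delta v-v+u, &(x,t)\in\Om\times(0,T),\\[3pt]
\partial_\nu u=\partial_\nu v=0,&(x,t)\in\partial\Om\times(0,T),\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Om,
\end{array}\right.
\end{equation}
for a cell density $u$ and a signal concentration $v$. Here $\Om\subset\mathbb R^n$, $n\ge2$, is a smooth bounded domain and $\chi,\tau>0$. We assume that $\phi,g\in C^2([0,\infty))$ and that
\begin{align}
&\phi(s)>0\ \text{ for }s\ge0,\qquad \phi(s)\ge ks^p\ \text{ for }s\ge s_0,\label{phi}\\
&g(0)\ge0,\qquad g(s)\le as-\mu s^2\ \text{ for }s>0,\label{g}\\
&u_0,v_0\in W^{1,r}(\Om)\ \text{ for some }r>n,\qquad u_0,v_0\ge0,\label{data}
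\end{align}
with $k,\mu>0$, $a\ge0$ and $s_0>1$. Porous medium diffusion $\Delta u^m$ corresponds to $p=m-1>0$.

If there is no source and $\phi(s)=(1+s)^p$, the critical exponent is $p=1-\frac2n$. Above it all solutions are bounded \cite{TaoW,ISY}, and below it finite-time blow-up occurs in balls when $n\ge3$ \cite{CS,W13}.

With a logistic source and linear diffusion, solutions are bounded for every $\mu>0$ if $n=2$ \cite{OTYM}, and for large $\mu$ if $n\ge3$ \cite{W10}. In convex domains $\mu>\frac{n\chi}4$ is enough \cite{Jiang}. In the parabolic-elliptic case $\tau=0$ the condition $\mu>\frac{n-2}n\chi$ gives boundedness \cite{TelloW}. For parabolic-elliptic systems, blow-up in spite of quadratic damping was found by Fuest \cite{Fuest} when $n\ge5$, and by Liu, Wang and Zhou \cite{LWZ} when $n=3$.

For the quasilinear system \eqref{KS}, Yang, Cao, Jiang and Zheng \cite{YCJZ} proved boundedness for every $p\in\mathbb R$ provided that $\chi/\mu$ is small. They pointed out that aggregation and damping are of the same order in \eqref{KS}, so that the coefficients may be expected to decide the outcome. This raises the question of the diffusion exponents for which a condition on $\chi/\mu$ is really needed. Zhang and Li \cite{ZL} removed the condition for $p>1-\frac4{n+2}$, that is, for $m>\frac{2n}{n+2}$. This is the range in which the basic space-time $L^2$ bound for $u$ is subcritical. The same threshold appears in the recent work of Hassan \cite{Hassan} on $\mathbb R^n$. We are not aware of a blow-up result for \eqref{KS} with $p>0$ and $\mu>0$.

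We answer the question for all $p>0$ and in all dimensions. Below, $\Tm$ is the maximal existence time of the classical solution.

\begin{thm}\label{th1}
Let $n\ge2$ and $\chi,\mu,\tau>0$, and assume \eqref{phi}--\eqref{data} with $p>0$. Then the solution of \eqref{KS} satisfies
\begin{equation}\label{L2log}
\sup_{0<t<\Tm}\intO u^2\log(e+u)<\infty .
\end{equation}
If in addition $p\ge1-\frac4n$, then $\Tm=\infty$ and $(u,v)$ is bounded in $\Om\times(0,\infty)$.
\end{thm}

\begin{thm}\label{th2}
Let $n\ge5$, $0<p<1-\frac4n$, $\Om=B_R(0)$ with $R>0$, $\chi,\tau>0$ and $a\ge0$. Let $\phi\in C^2([0,\infty))$ be positive with $\lim_{s\to\infty}s^{-p}\phi(s)\in(0,\infty)$. Then there is $\mu_0>0$ with the following property. If $0<\mu<\mu_0$ and $g(s)=as-\mu s^2$, there are positive radial $u_0,v_0\in C^3(\bar\Om)$ for which
\[
\Tm<\infty\qquad\text{and}\qquad\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty .
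\]
This solution obeys $u(x,t)\le C|x|^{-2/(1-p)}$, so it blows up only at the origin.
\end{thm}

\begin{remark}
In terms of $m=p+1>1$, the critical exponent is $m=2-\frac4n$, and the critical case is bounded. For $n=3$ and $n=4$ the conditions $m>\frac65$ and $m>\frac43$ of \cite{ZL} are replaced by $m>1$. For $1<m<2-\frac4n$, Theorem \ref{th2} and \cite{YCJZ} together show that the size of $\mu$ does decide between blow-up and boundedness. We do not treat $p\le0$.
\end{remark}

The following heuristic explains the exponent. In an aggregate of height $K$, diffusion and attraction balance at the length $K^{-(1-p)/2}$. The signal needs a time of order $K^{-(1-p)}$ to build up on this length, while the damping removes the cells in a time of order $K^{-1}$. If $p>0$ the second time is much shorter. The aggregate must therefore be fed continuously from outside, and its rate of loss $\mu\int u^2\approx \mu K^{2-n(1-p)/2}$ cannot exceed the supply. This rate tends to zero exactly when $p<1-\frac4n$.

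For Theorem \ref{th1} we turn the gap between the two time scales into a recursive inequality between the levels $K$ and $K^\beta$ of $u$, with $\beta<1$. For Theorem \ref{th2} we show that the supply can be maintained, so that $v$ approximately solves $v_t=\Delta v+v^{1/p}$. We then run a continuity argument in the initial data. It is modelled on the theory of threshold solutions of the supercritical heat equation \cite{GV,CDZ,Souplet}. It uses the weighted energy and the idea of $\ep$-regularity of Giga and Kohn \cite{GK1,GK2}, and the rescaling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

Section 2 collects known results. Sections 3 and 4 contain the proofs of Theorems \ref{th1} and \ref{th2}.

\section{Preliminaries}

Replacing $t$ by $\tau t$ multiplies $\phi,\chi,g$ by $\tau$. Hence we assume from now on that $\tau=1$. We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$. The first lemma is the standard local theory; see \cite{Amann,Cao14}, and \cite{LSU} for the last assertion.

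\begin{lem}\label{loc}
Assume \eqref{phi}--\eqref{data}. Then \eqref{KS} has a unique maximal solution with nonnegative components in $C^0([0,\Tm);W^{1,r}(\Om))\cap C^{2,1}(\bar\Om\times(0,\Tm))$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_\infty=\infty$. If $T<\Tm$, then solutions with nearby data in $W^{1,r}(\Om)$ exist beyond $T$, and they depend continuously on the data in $C^0(\bar\Om\times[0,T])$. If $u_0,v_0\in C^3(\bar\Om)$ are positive and satisfy the boundary conditions, then $u,v$ are positive and belong to $C^{2,1}(\bar\Om\times[0,\Tm))$.
\end{lem}

Let $A=1-\Delta$ with Neumann boundary conditions. The semigroup $e^{-tA}$ is analytic on $C^0(\bar\Om)$ \cite[Section 3.1]{Lunardi} and has norm $e^{-t}$. Therefore
\begin{equation}\label{anal}
\|Ae^{-tA}w\|_\infty\le Ct^{-1}e^{-t/2}\|w\|_\infty\qquad(t>0,\ w\in C^0(\bar\Om)).
\end{equation}
Moreover $\|\Delta w\|_q\le2\|Aw\|_q$ for $q\in\{2,\infty\}$, because $A^{-1}$ is a contraction.

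Part (i) of the next lemma is the weighted maximal regularity estimate of \cite[Lemma 2.2]{YCJZ}. Part (ii) follows from the Moser iteration in \cite[Lemma A.1]{TaoW}, since its hypothesis makes $\nabla v$ bounded.

\begin{lem}\label{mr}
Let $(u,v)$ be as in Lemma \ref{loc}, with $v_0\in C^2(\bar\Om)$ and $\partial_\nu v_0=0$.

{\rm(i)} For each $q>n$ there is $C_q>0$ such that for all $t<\Tm$
\[
\int_0^te^{qs}\|\Delta v(s)\|_q^q\,ds\le C_q\int_0^te^{qs}\|u(s)\|_q^q\,ds+C_q\|v_0\|_{W^{2,q}(\Om)}^q .
\]

{\rm(ii)} If $\sup_{t<\Tm}\|u(t)\|_\gamma<\infty$ for every finite $\gamma$, then $\sup_{t<\Tm}\|u(t)\|_\infty<\infty$.
\end{lem}

We also need the one-dimensional parabolic Liouville theorem \cite{PQ,Quittner}.

\begin{lem}\label{liou}
Let $\ell>1$. The only bounded nonnegative classical solution of $V_t=V_{yy}+V^\ell$ in $\mathbb R\times\mathbb R$ is $V\equiv0$.
\end{lem}

Local $W^{2,1}_q$, De Giorgi--Nash and Schauder estimates for linear equations, including their versions at the initial time and at a no-flux boundary, are taken from \cite{LSU,Lieberman}.

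\section{Proof of Theorem \ref{th1}}

Condition \eqref{phi} persists when $p$ is decreased. We may thus assume that $0<p<1$, keeping $p\ge1-\frac4n$ when this is assumed. After decreasing $k$ we have $\phi(s)\ge ks^p$ for all $s\ge0$. After a small shift in time, $u$ and $v$ are $C^{2,1}$ up to $t=0$ and $\partial_\nu v_0=0$. We set $u=0$ for $t<0$. Constants in this section may depend on all the data, but not on $t$ or on the levels $J,K,L$.

Since $\frac d{dt}\intO u\le a\intO u-\mu\intO u^2$, both $\intO u$ and $\int_{t-1}^t\intO u^2$ are bounded for $t<\Tm$. Because $p>0$, we can fix $\beta\in(0,1)$ with
\begin{equation}\label{beta}
\beta^2>1-p .
\end{equation}
For $K\ge1$ define
\[
H(K)=\sup_{t<\Tm}\ K^\beta\int_{t-K^{-\beta}}^t\intO(u-K)_+^2 .
\]
Then $H(K)\le CK^\beta$. We shall show that $H(K)$ in fact tends to zero. The first step is a splitting of the signal.

\begin{lem}\label{split}
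For $L\ge2$ and $0<t<\Tm$ one can write $v(\cdot,t)=v_1+v_2+v_3$, where $v_2,v_3\in W^{2,2}(\Om)$ satisfy the Neumann condition and
\[
\|\nabla v_1\|_2^2\le CL^{-\beta}\big(H(L)+L^{-1}\big),\quad
\|\Delta v_2\|_2^2\le CH(L)\log L,\quad
\|\Delta v_3\|_\infty\le CL\log L .
\]
\end{lem}

\begin{proof}
Every eigenvalue $\lambda$ of $A$ satisfies $\lambda\ge1$, $\int_0^\infty\lambda e^{-2s\lambda}ds=\frac12$ and $\int_0^\infty s\lambda^2e^{-s\lambda}ds=1$. Expansion in eigenfunctions and the Cauchy--Schwarz inequality therefore give
\begin{align}
\Big\|\nabla\int_0^\delta e^{-sA}w(s)\,ds\Big\|_2^2&\le\frac12\int_0^\delta\|w(s)\|_2^2\,ds,\label{sp1}\\
\Big\|A\int_\delta^\infty e^{-sA}w(s)\,ds\Big\|_2^2&\le\int_\delta^\infty e^{-s}\|w(s)\|_2^2\,\frac{ds}s .\label{sp2}
\end{align}
Let $\delta=L^{-\beta}$, $u^\sharp=(u-L)_+$ and $u^\flat=\min\{u,L\}$. By Duhamel's formula, $v(\cdot,t)$ is the sum of
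\begin{align*}
v_1&=\int_0^\delta e^{-sA}u^\sharp(t-s)\,ds+\int_0^{L^{-4}}e^{-sA}u^\flat(t-s)\,ds,\\
v_2&=\int_\delta^\infty e^{-sA}u^\sharp(t-s)\,ds,\qquad
v_3=e^{-tA}v_0+\int_{L^{-4}}^\infty e^{-sA}u^\flat(t-s)\,ds .
\end{align*}
The integral of $\|u^\sharp\|_2^2$ over any interval of length $\delta$ is at most $\delta H(L)$. Hence \eqref{sp1} gives $\|\nabla v_1\|_2^2\le\delta H(L)+|\Om|L^{-2}$, and \eqref{sp2} gives
\[
\|Av_2\|_2^2\le H(L)\sum_{i\ge1}\frac{e^{-i\delta}}i\le CH(L)\log L .
\]
Finally, \eqref{anal} yields $\|Av_3\|_\infty\le\|Av_0\|_\infty+CL\log L$.
\end{proof}

In the next estimate, diffusion handles $v_1$, and damping handles $v_2$ and $v_3$.

\begin{lem}\label{rec}
There are $K_0,C>0$ such that for $K\ge K_0$ and $K^{(1+\beta)/2}\le J\le K/e$,
\begin{equation}\label{recur}
H(K)+J\sup_{t<\Tm}\intO(u-K)_+\le C\,\frac{\log K}{\log^2(K/J)}\,\big(H(K^\beta)+K^{-\beta}\big).
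\end{equation}
\end{lem}

\begin{proof}
Put $L=K^\beta$ and $\Gamma=\log(K/J)\in[1,\log K]$. Define
\[
\zeta(s)=\min\Big\{1,\frac{\log_+(s/J)}\Gamma\Big\},\qquad F(s)=\int_0^s\zeta^2,\qquad Q(s)=sF'(s)-F(s).
\]
Then $Q'(s)=sF''(s)=\frac2\Gamma\zeta(s){\bf1}_{(J,K)}(s)$. Since $\zeta$ is nondecreasing and vanishes on $[0,J]$,
\begin{equation}\label{FQ}
0\le Q\le\frac{2s\zeta}\Gamma,\qquad F+Q=s\zeta^2\le\frac{s^2\zeta^2}J,\qquad\frac{s^2F''}{\phi}\le\frac2kK^{1-p}.
\end{equation}
Test the first equation by $F'(u)$ and insert the splitting of Lemma \ref{split} at each fixed time. This gives
\begin{align*}
\frac d{dt}\intO F(u)+\intO F''(u)\phi(u)|\nabla u|^2
={}&\chi\intO uF''(u)\nabla u\cdot\nabla v_1\\
&-\chi\intO Q(u)(\Delta v_2+\Delta v_3)+\intO g(u)\zeta^2(u).
\end{align*}
By \eqref{FQ} and Young's inequality,
\begin{align*}
\chi\intO uF''(u)\nabla u\cdot\nabla v_1&\le\intO F''(u)\phi(u)|\nabla u|^2+CK^{1-p}\|\nabla v_1\|_2^2,\\
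-\chi\intO Q(u)\Delta v_2&\le\frac\mu4\intO u^2\zeta^2(u)+\frac C{\Gamma^2}\|\Delta v_2\|_2^2,\\
-\chi\intO Q(u)\Delta v_3+\intO g(u)\zeta^2(u)&\le\Big(\frac{CL\log L+a}J-\mu\Big)\intO u^2\zeta^2(u).
\end{align*}
If $K_0$ is large, then $(CL\log L+a)/J\le\mu/4$ and $J\ge\|u_0\|_\infty$. By \eqref{beta},
\[
K^{1-p}L^{-\beta}=K^{1-p-\beta^2}\le\frac C{\log K}\le\frac{C\log K}{\Gamma^2}.
\]
Hence $y(t)=\intO F(u)$ satisfies $y(0)=0$ and
\begin{equation}\label{ode}
y'+\frac\mu2\intO u^2\zeta^2(u)\le D:=\frac{C\log K}{\Gamma^2}\big(H(L)+L^{-1}\big).
\end{equation}
By \eqref{FQ} we get $y'+\frac\mu2Jy\le D$, and so
\[
\intO(u-K)_+\le y\le\frac{2D}{\mu J}.
\]
Now integrate \eqref{ode} over $((t-K^{-\beta})_+,t)$ and use $J\ge K^\beta$:
\[
\frac\mu2\int_{t-K^{-\beta}}^t\intO(u-K)_+^2\le K^{-\beta}D+\frac{2D}{\mu J}\le CK^{-\beta}D .
\]
The last two inequalities prove \eqref{recur}.
\end{proof}

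\begin{proof}[Proof of Theorem \ref{th1}]
Take $J=K^{(1+\beta)/2}$ in \eqref{recur}. Then $h(K)=H(K)\log^4K$ satisfies
\[
h(K)\le\frac C{\log K}\,h(K^\beta)+CK^{-\beta}\log^3K\le\frac12h(K^\beta)+1
\]
for all $K$ larger than some $K_1\ge K_0$. Since $h$ is bounded on bounded intervals, it is bounded on $[1,\infty)$. Next take $J=K/e$ in \eqref{recur}. For all large $K$ we obtain
\[
\sup_{t<\Tm}\intO(u-K)_+\le\frac C{K\log^3K}.
\]
Multiplying the bound at a fixed time by $\log K$ and integrating in $K$ proves \eqref{L2log}.

Now let $p\ge1-\frac4n$. To include the case of equality we use the uniform integrability of $u^2$, an idea employed for Keller--Segel systems in \cite{Cao17}. Fix $\gamma>n$, and put $y=\intO u^\gamma$ and $w=u^{(\gamma+p)/2}$. Testing by $u^{\gamma-1}$ gives
\[
y'+c\|\nabla w\|_2^2\le\chi(\gamma-1)\intO u^\gamma|\Delta v|+a\gamma y
\]
with some $c>0$. By Young's inequality and $p<1$,
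\begin{equation}\label{Lg}
y'+(\gamma+1)y+c\|w\|_{W^{1,2}(\Om)}^2\le\intO|\Delta v|^{\gamma+1}+C\intO u^{\gamma+1}+C .
\end{equation}
The condition $p\ge1-\frac4n$ ensures that $W^{1,2}(\Om)\hookrightarrow L^{4/(1+p)}(\Om)$. By H\"older's inequality and \eqref{L2log}, for $K>1$,
\[
\int_{\{u>K\}}u^{\gamma+1}\le\Big(\int_{\{u>K\}}u^2\Big)^{\frac{1-p}2}\|w\|_{4/(1+p)}^2\le C(\log K)^{-\frac{1-p}2}\|w\|_{W^{1,2}(\Om)}^2 .
\]
Choosing $K$ large, we deduce from \eqref{Lg} that
\[
y'+(\gamma+1)y\le\intO|\Delta v|^{\gamma+1}-C_{\gamma+1}\intO u^{\gamma+1}+C,
\]
where $C_{\gamma+1}$ is the constant of Lemma \ref{mr}(i). Multiply by $e^{(\gamma+1)t}$, integrate and apply that lemma. It follows that $y$ is bounded. By Lemma \ref{mr}(ii) $u$ is bounded, and by the maximum principle so is $v$. Lemma \ref{loc} gives $\Tm=\infty$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Assume the hypotheses of Theorem \ref{th2}, and let $0<\mu\le1$. Put
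\[
\ell=\frac1p,\qquad b=\frac2{\ell-1},\qquad\alpha=b\ell=b+2=\frac2{1-p}.
\]
The assumption $p<1-\frac4n$ is equivalent to
\begin{equation}\label{key}
2\alpha<n .
\end{equation}
Dividing $u$ and $v$ by a constant $c>0$ replaces $(\phi,\chi,\mu)$ by $(\phi(c\,\cdot),c\chi,c\mu)$. So we may assume that $s^{-p}\phi(s)\to\chi p$. Define
\[
P(s)=\int_1^s\frac{\phi(\sigma)}{\chi\sigma}\,d\sigma,\qquad f=P^{-1}:\mathbb R\to(0,\infty),\qquad z=P(u)-v .
\]
The function $f$ is increasing and of class $C^3$, and
\begin{equation}\label{f}
y^{-\ell}f(y)\to1,\qquad\frac{yf'(y)}{f(y)}=\frac{\chi y}{\phi(f(y))}\to\ell\qquad(y\to\infty).
\end{equation}
We have $u=f(v+z)$, and the first equation reads $u_t=\chi\nabla\cdot(u\nabla z)+g(u)$.

\subsection{Initial data and admissible pairs}

Let $\lambda_D$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$. Fix $\Theta$ so large that the solution of
\begin{equation}\label{kap}
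Y'=\tfrac12Y^\ell-\lambda_DY-1,\qquad Y(0)=\Theta,
\end{equation}
blows up before time $1$. Fix a radial $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_1$. Let $\omega(x)=|x|^2-|x|^4/(2R^2)$. Then $\frac12|x|^2\le\omega\le|x|^2$ and $\Delta\omega\le2n$ in $\Om$, and $\partial_\nu\omega=0$ on $\partial\Om$.

For $\kappa\in(0,1]$, $0<\ep\le\min\{1,R/4\}$ and $\theta\in[0,\Theta]$ we take the data
\begin{equation}\label{v0}
v_0=\kappa(\ep^2+\omega)^{-b/2}+\theta\ep^{-b}\varphi(x/\ep),\qquad u_0=f(v_0).
\end{equation}
They are positive and radial, they satisfy the boundary conditions, and $z(\cdot,0)=0$. Moreover,
\begin{equation}\label{v0est}
|D^jv_0|\le C(\ep+|x|)^{-b-j},\qquad0\le j\le3 .
\end{equation}
Until further notice, constants depend only on $n,p,\phi,\chi,a,R$, unless indicated otherwise.

\begin{dnt}
Let $\eta\in(0,\frac12]$. A pair $(\theta,T)\in[0,\Theta]\times(0,1]$ is {\em admissible} if the solution with data \eqref{v0} has $\Tm>T$ and
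\begin{equation}\label{adm}
|z|\le\eta v\ \text{ in }\bar\Om\times[0,T],\qquad|x|^bv(x,T)\le1\ \text{ in }\bar\Om .
\end{equation}
\end{dnt}

We shall show that, along a suitable path of pairs, both inequalities in \eqref{adm} improve themselves by a factor $\frac12$. For an admissible pair, \eqref{f} and $v_t-\Delta v=f(v+z)-v$ give
\begin{equation}\label{near}
|v_t-\Delta v-v^\ell|\le C\eta v^\ell+C_\eta,\qquad|v_t-\Delta v|\le C(1+v^\ell)
\end{equation}
in $\bar\Om\times[0,T]$.

Fix a radial $\vartheta\in C_c^\infty(B_R)$ with $0\le\vartheta\le1$ and $\vartheta=1$ in $B_{R/2}$. Let $\tilde v=\vartheta v$, extended by zero to $\mathbb R^n$. Let $\cK_M$ be the set of radial functions $w\ge0$ on $\mathbb R^n\setminus\{0\}$ such that
\[
\|r^bw(r\,\cdot)\|_{C^{3/2}(\{1\le|y|\le2\})}\le M\qquad\text{for all }r>0 .
\]
This set is invariant under $w\mapsto r^bw(r\,\cdot)$ and compact in $C^1_{\rm loc}(\mathbb R^n\setminus\{0\})$.

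\begin{lem}\label{upper}
There are $\eta_1\in(0,\frac12]$ and $M\ge1$ such that if $\eta\le\eta_1$ and $(\theta,T)$ is admissible, then for $x\in\bar\Om\setminus\{0\}$ and $t,t'\in[0,T]$,
\begin{equation}\label{up}
v(x,t)\le M|x|^{-b},\qquad|v(x,t)-v(x,t')|\le M|x|^{-b-1}|t-t'|^{1/2}.
\end{equation}
Moreover $\tilde v(\cdot,t)\in\cK_M$ and
\begin{equation}\label{cut}
|\tilde v_t-\Delta\tilde v-\tilde v^\ell|\le C\eta|x|^{-\alpha}+C_\eta\qquad\text{in }\mathbb R^n\times[0,T].
\end{equation}
\end{lem}

\begin{proof}
Regard $v$ as a function of $r=|x|$, put $v=v_0$ for $t<0$, and reflect evenly across $r=R$. By the Neumann condition, \eqref{v0est} and \eqref{near}, the extension is a strong solution of
\begin{equation}\label{rad}
v_t=v_{rr}+B(r)v_r+v^\ell+\cR,\qquad|B|\le\frac Cr,\quad|\cR|\le C\eta v^\ell+C_\eta r^{-\alpha},
\end{equation}
in $(0,\frac32R)\times(-\infty,T]$.

Suppose that the first bound in \eqref{up} fails for every choice of $\eta_1$ and $M$. Then there are solutions $v_j$ belonging to admissible pairs $(\theta_j,T_j)$, with all parameters allowed to depend on $j$, such that $\eta_j\to0$ and
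\[
\max_{[0,R]\times[0,T_j]}r^bv_j=r_j^bv_j(r_j,t_j)\to\infty .
\]
Let $h_j=v_j(r_j,t_j)^{-1/b}$, so that $h_j/r_j\to0$. Define
\[
V_j(y,s)=h_j^bv_j(r_j+h_jy,t_j+h_j^2s),\qquad|y|<\frac{r_j}{2h_j},\quad s\le S_j:=\frac{T_j-t_j}{h_j^2}.
\]
Then $0\le V_j\le2^b$ and $V_j(0,0)=1$, and \eqref{adm} gives $V_j(\cdot,S_j)\le(2h_j/r_j)^b\to0$. The rescaled drift in \eqref{rad} tends to zero uniformly. So does the rescaled remainder, because for each fixed $\eta$ it is eventually bounded by $C\eta+C_\eta(h_j/r_j)^\alpha$.

By $W^{2,1}_q$ estimates we can pass to the limit along a subsequence. If $S_j\to\infty$, the limit contradicts Lemma \ref{liou}. If $S_j\to S<\infty$, then $V_j(y,s+S_j)$ converges locally uniformly in $\mathbb R\times(-\infty,0]$ to a nonnegative solution of $V_s=V_{yy}+V^\ell$ with $V(0,-S)=1$ and $V(\cdot,0)=0$. This contradicts the strong maximum principle. The first bound is proved.

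Now use \eqref{rad} with $\eta=\eta_1$. For $r_0\le R$ and $t_0\le T$, the function $r_0^bv(r_0y,t_0+r_0^2s)$ is bounded in $(\frac12,\frac32)\times(-\infty,0]$ and solves a heat equation with bounded drift and source. By $W^{2,1}_q$ estimates it is bounded in $C^{3/2,3/4}([\frac34,\frac54]\times[-1,0])$. After enlarging $M$, this gives the second bound in \eqref{up}, the inclusion $\tilde v(\cdot,t)\in\cK_M$, and $|\nabla v|\le M|x|^{-b-1}$. Then \eqref{cut} follows from \eqref{near}.
\end{proof}

\subsection{Smallness passes to smaller scales}

Fix this $M$ and write $\cK=\cK_M$. Let $\rho(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^n,\rho\,dy)$. Following \cite{GK1}, set
\[
\cN w=\Delta w-\frac12y\cdot\nabla w-\frac b2w+w^\ell,\qquad
E(w)=\int_{\mathbb R^n}\Big(\frac12|\nabla w|^2+\frac b4w^2-\frac{w^{\ell+1}}{\ell+1}\Big)\rho .
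\]
Since $b(\ell+1)=2b+2<n$, dominated convergence shows that $E$ and $\|\cdot\|$ are continuous on the compact set $\cK$.

\begin{lem}\label{gap}
There is $\delta_*>0$ such that if $w\in\cK$, $\|w\|\le\delta_*$ and $\cN w=0$ in the sense of distributions in $\mathbb R^n\setminus\{0\}$, then $w=0$.
\end{lem}

\begin{proof}
Let $w_j\in\cK$ be solutions with $\|w_j\|\to0$. We show that $w_j=0$ for large $j$. By compactness and the bound $w_j\le M|y|^{-b}$, we have $w_j\to0$ uniformly on $\{|y|\ge1\}$.

The function $W=W_j(\xi)=r^bw_j(r)$, where $r=e^\xi$, solves
\begin{equation}\label{EF}
W''+\Big(n-2-2b-\frac{e^{2\xi}}2\Big)W'+G'(W)=0,\qquad G(W)=\frac{W^{\ell+1}}{\ell+1}-\frac{b(n-2-b)}2W^2 .
\end{equation}
On $(-\infty,0]$ the functions $W$ and $W'$ are bounded independently of $j$, and by \eqref{EF} so are $W''$ and $W'''$. By \eqref{key}, the coefficient of $W'$ exceeds $1$ there. Thus $\mathcal H=\frac12W'^2+G(W)$ satisfies $\mathcal H'\le-W'^2$, and so $W'\in L^2(-\infty,0)$. It follows that $W'$, $W''$ and $G'(W)$ tend to zero as $\xi\to-\infty$. The function $G$ has exactly two critical points in $[0,\infty)$ and is nonpositive at both. Hence $\mathcal H(-\infty)\le0$ and
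\[
\int_{-\infty}^0W_j'^2\le-G(W_j(0))\to0\qquad(j\to\infty).
\]
By interpolation, $W_j'$ and $W_j''$ tend to zero uniformly on $(-\infty,0]$, and by \eqref{EF} so does $G'(W_j)$. Since $W_j$ is continuous and $W_j(0)\to0$, we conclude that $W_j\to0$ uniformly on $(-\infty,0]$.

We have shown that $w_j^{\ell-1}\le o(1)(1+|y|^{-2})$. Multiply the equation by $w_j\rho$ and integrate over $\{|y|>r\}$. The boundary term is $O(r^{n-2-2b})$, so letting $r\to0$ gives
\[
\int\Big(|\nabla w_j|^2+\frac b2w_j^2\Big)\rho=\int w_j^{\ell+1}\rho\le o(1)\int\big(|\nabla w_j|^2+w_j^2\big)\rho .
\]
Here we used Hardy's inequality in $W^{1,2}(B_1)$. Hence $w_j=0$ for large $j$.
\end{proof}

\begin{lem}\label{trap}
For each $\delta_1\in(0,\delta_*]$ there are $\delta_0,\eta_0>0$ with the following property. Let $w\in C^{2,1}(\mathbb R^n\times[s_1,\infty))$ have compact support in $y$, locally uniformly in $s$. Suppose that
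\[
w(s)\in\cK,\quad\|w_s-\cN w\|\le\eta_0\quad(s\ge s_1),\qquad\|w(s_1)\|\le\delta_0 .
\]
Then $\|w(s)\|<\delta_1$ for all $s\ge s_1$.
\end{lem}

\begin{proof}
Write $E(s)=E(w(s))$. We have $E'=-\langle\cN w,w_s\rangle\le\eta_0^2/4$. Since $\langle w,\cN w\rangle\ge-2E$ and $\|\cdot\|$ is bounded on $\cK$, we also have
$\frac12\frac d{ds}\|w\|^2\ge-2E-C\eta_0$.
Integration over $[s,s+1/\eta_0]$ gives $C\ge\eta_0^{-1}(-2E(s)-C\eta_0)$. Thus
\begin{equation}\label{Elow}
E(s)\ge-C\eta_0\qquad(s\ge s_1).
\end{equation}
By compactness and Lemma \ref{gap}, for each $\delta\in(0,\delta_*]$ there is $c(\delta)>0$ such that $\|\cN w\|\ge c(\delta)$ for all $C^2$ functions $w\in\cK$ with $\delta\le\|w\|\le\delta_*$.

Let $\delta_0<\delta_1/2$ and $\eta_0\le c(\delta_0)/2$. If the conclusion fails, there is an interval $[s_2,s_3]$ on which $\delta_0\le\|w\|\le\delta_1$, with $\|w(s_2)\|=\delta_0$ and $\|w(s_3)\|=\delta_1$. On this interval $\|w_s-\cN w\|\le\frac12\|\cN w\|$, and therefore
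\[
-E'\ge\tfrac12\|\cN w\|^2\ge\tfrac13\|\cN w\|\,\|w_s\| .
\]
The integral of $\|w_s\|$ over the part of the interval where $\|w\|\ge\delta_1/2$ is at least $\delta_1/2$. With \eqref{Elow} we obtain
\[
\frac{\delta_1}6\,c(\delta_1/2)\le E(s_2)-E(s_3)\le\max\{E(w):w\in\cK,\ \|w\|\le\delta_0\}+C\eta_0 .
\]
The maximum tends to zero with $\delta_0$. So this is impossible if first $\delta_0$ and then $\eta_0$ are chosen small.
\end{proof}

We measure the size of $v$ at time $t$ and scale $r$ by
\[
I(t,r)=\|r^b\tilde v(r\,\cdot,t)\| .
\]
A change of variables shows that
\begin{equation}\label{Idoub}
I(t,r')\le2^{n/2}I(t,r)\qquad(r/2\le r'\le r).
\end{equation}

\begin{lem}\label{small}
For each $\gamma\in(0,\frac12]$ there are $\delta_0>0$, $\eta\in(0,\eta_1]$ and $T_1\in(0,1]$, with $\sqrt{T_1}\le\gamma R/2$, such that the following holds. If $(\theta,T)$ is admissible, $0\le t_1<t\le T\le T_1$ and $I(t_1,\sqrt{t-t_1})\le\delta_0$, then
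\[
|x|^bv(x,t)\le\gamma\qquad\text{for }|x|\le\gamma^{-1}\sqrt{t-t_1}.
\]
The number $\eta$ can be chosen so small that $C\eta\le\frac12$ in \eqref{near}.
\end{lem}

\begin{proof}
Let $N=2M/\gamma$. By compactness there is $\delta_1\le\delta_*$ such that $w\in\cK$ and $\|w\|\le\delta_1$ imply $N^bw(y)\le\gamma/2$ for $|y|=N$. Take $\delta_0$ and $\eta_0$ from Lemma \ref{trap}, and consider
\[
w(y,s)=r^b\tilde v(ry,t-r^2),\qquad r=e^{-s/2}\le\sqrt{t-t_1}.
\]
By \eqref{key} we have $\||y|^{-\alpha}\|<\infty$, so \eqref{cut} gives $\|w_s-\cN w\|\le C\eta+C_\eta T_1^{\alpha/2}$. This is at most $\eta_0$ if first $\eta$ and then $T_1$ are chosen small. Hence $\|w(s)\|<\delta_1$ throughout.

If $0<|x|\le\gamma^{-1}\sqrt{t-t_1}$, then $|x|\le R/2$ and $r:=|x|/N\le\sqrt{t-t_1}$. By \eqref{up},
\[
|x|^bv(x,t)\le|x|^bv(x,t-r^2)+M/N\le\gamma .\qedhere
\]
\end{proof}

We now fix the parameters. By the second inequality in \eqref{near} and the interior gradient estimate, there is $c_0\in(0,\frac12)$ with the following property.
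\begin{itemize}
\item[($*$)] Suppose that $h\le1$, that $v\le2^bh^{-b}$ in $B_h(x_*)\times[t_*-h^2,t_*]\subset\Om\times[0,T]$, and that $v(x_*,t_*)=h^{-b}$. Then $v(\cdot,t_*)\ge\frac12h^{-b}$ in $\overline{B_{c_0h}(x_*)}$.
\end{itemize}
Put $\gamma=\frac14\min\{M^{-1},c_0^b\}$, and fix $\delta_0,\eta,T_1$ by Lemma \ref{small}. By \eqref{v0},
\[
I(0,r)\le C\kappa+C\theta(\ep/r)^{n/2-b}\qquad(r>0).
\]
Fix $\kappa\le2^{-b/2}/4$ and $N_0\ge2$ with $C\kappa+C\Theta N_0^{b-n/2}\le\delta_0$. Define
\[
T^*=N_0^2\ep^2,\qquad\Sigma=\big(\{0\}\times(0,T^*]\big)\cup\big([0,\Theta]\times\{T^*\}\big).
\]
Then $\Sigma$ is an arc, and $I(0,\sqrt T)\le\delta_0$ for all $(\theta,T)\in\Sigma$. We take $\ep$ so small that $T^*\le T_1$, and we shall decrease it finitely many more times.

From now on constants may also depend on the parameters just fixed. They remain independent of $\ep,\mu,\theta$ and $T$. We write $X\asymp Y$ if $cY\le X\le CY$. In Lemmas \ref{end}--\ref{bar}, $(\theta,T)\in\Sigma$ is an admissible pair.

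\begin{lem}\label{end}
We have $|x|^bv(x,T)\le\frac12$ in $\bar\Om$.
\end{lem}

\begin{proof}
For $|x|\le\sqrt T/\gamma$, apply Lemma \ref{small} with $t_1=0$. For $|x|>\sqrt T/\gamma$ the second term of $v_0$ vanishes, since either $\theta=0$ or $|x|>2\ep$. There \eqref{up} gives $|x|^bv(x,T)\le2^{b/2}\kappa+M\gamma\le\frac12$.
\end{proof}

\subsection{Two-sided bounds}

Let $\lambda(t)=\|v(\cdot,t)\|_\infty^{-1/b}$. The lower bound in the next lemma excludes depleted regions which could cut the core off from its supply of cells.

\begin{lem}\label{two}
If $\ep$ is small, then $\lambda\le C$ and
\begin{equation}\label{2s}
v(x,t)\asymp(|x|+\lambda(t))^{-b}\qquad\text{in }\bar\Om\times[0,T].
\end{equation}
Moreover, for $0\le t'\le t\le T$,
\begin{equation}\label{lam}
\lambda(t')^2\le\lambda(t)^2+C(t-t'),\qquad\lambda(t)^2\le C\big(\lambda(t')^2+t-t'\big).
\end{equation}
\end{lem}

\begin{proof}
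The upper bound in \eqref{2s} follows from \eqref{up} and the definition of $\lambda$.

Since $\Delta\omega\le2n$ and $s\mapsto s^{-b/2}$ is convex and decreasing, for each $h>0$ the function
\begin{equation}\label{sub}
e^{-(t-t')}\big(h^2+2n(t-t')+\omega\big)^{-b/2},\qquad t\ge t',
\end{equation}
is a subsolution of the Neumann problem for $V_t=\Delta V-V$. Comparison with $t'=0$ and $h=\ep$ gives
\begin{equation}\label{low0}
v(x,t)\ge c(\ep+\sqrt t+|x|)^{-b}.
\end{equation}
In particular $v\ge c$ and $\lambda\le C$, and \eqref{near} yields $v_t-\Delta v\le Cv^\ell$. As $\lambda^2=\|v\|_\infty^{1-\ell}$, comparison with $Y'=CY^\ell$ proves the first inequality in \eqref{lam}. By \eqref{v0est} it follows that $\ep^2\le C\lambda(0)^2\le C(\lambda(t)^2+t)$.

Fix $(x,t)$ and set $r=|x|+(M^{1/b}+2)\lambda(t)$. We must show that $v(x,t)\ge cr^{-b}$. If $r^2\ge t$, then $\ep\le Cr$ and \eqref{low0} suffices. So let $r^2<t$. We claim that
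\begin{equation}\label{claim}
I(t-r^2,r)>2^{-n/2}\delta_0 .
\end{equation}
Suppose not, and put $t_2=t-\frac34r^2$. By \eqref{Idoub} and Lemma \ref{small} with $t_1=t-r^2$,
\begin{equation}\label{sm}
|y|^bv(y,t')\le\gamma\qquad(|y|\le r,\ t_2\le t'\le t).
\end{equation}
Let $t_*$ maximize $(t'-t_2)/\lambda(t')^2$ over $[t_2,t]$, and let $h=\lambda(t_*)$. The value of this quotient at $t'=t$ exceeds $2$. Maximality gives
\[
h\le\lambda(t)\le r\le1,\qquad t_*-t_2\ge2h^2,\qquad\lambda^2\ge h^2/2\ \text{ on }[t_*-h^2,t_*].
\]
By \eqref{up}, a maximum point $x_*$ of $v(\cdot,t_*)$ satisfies $|x_*|\le M^{1/b}h$. Hence $B_h(x_*)\subset B_r\subset\Om$, and ($*$) applies. The ball $\overline{B_{c_0h}(x_*)}$ contains a point $y$ with $|y|\ge c_0h$. At this point $|y|^bv(y,t_*)\ge c_0^b/2>\gamma$, contrary to \eqref{sm}. This proves \eqref{claim}.

By \eqref{claim} and the compactness of $\cK$, there are constants $N_1\ge1$ and $c>0$ with
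\[
\int_{B_{N_1}}r^b\tilde v(ry,t-r^2)\,dy\ge c .
\]
Since $r\le N_0\ep$, we have $B_{2N_1r}\subset\Om$ for small $\ep$. The function $e^tv$ is a positive supersolution of the heat equation. Comparison with the Dirichlet heat flow in $B_{2N_1r}$, and scaling, give $v(\cdot,t)\ge cr^{-b}$ in $B_r$. This proves \eqref{2s}.

Finally, by \eqref{2s} we may compare $v$ with a fixed multiple of \eqref{sub}, taking $h=\lambda(t')$. Evaluation at $x=0$ gives the second inequality in \eqref{lam}.
\end{proof}

It is convenient to replace $|x|+\lambda(t)$ by the differentiable function
\[
d(x,t)=\big(|x|^{2\alpha}+v(0,t)^{-2\ell}\big)^{1/(2\alpha)} .
\]
By \eqref{2s}, \eqref{f} and \eqref{adm},
\begin{equation}\label{sizes}
d\asymp|x|+\lambda(t)\le C,\qquad v\asymp d^{-b},\qquad u\asymp d^{-\alpha},\qquad\phi(u)\asymp d^{-b}.
\end{equation}

\begin{lem}\label{reg}
We have $|\nabla v|\le Cd^{-b-1}$ and $|v_t|\le Cd^{-\alpha-b/2}$ in $\bar\Om\times[0,T]$.
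\end{lem}

\begin{proof}
Fix $(x_0,t_0)$ with $t_0>0$, and let $h=d(x_0,t_0)$. By \eqref{lam} there is $c_1>0$ such that $d\asymp h$ on
\[
\mathcal Q=\{(x,t)\in\bar\Om\times[0,t_0]:\ |x-x_0|\le c_1h,\ t_0-t\le c_1h^2\}.
\]
We apply local estimates on successively smaller cylinders to
\[
\hat v(y,s)=h^bv(x_0+hy,t_0+h^2s),\qquad\hat u(y,s)=h^\alpha u(x_0+hy,t_0+h^\alpha s).
\]
If $\mathcal Q$ meets $\partial\Om$, then $h\asymp1$, so the rescaled boundary is uniformly smooth. If $\mathcal Q$ meets $\{t=0\}$, then the rescaled initial data of $\hat v$ and $\hat u$ are bounded in $C^3$ and $C^1$ respectively. This follows from \eqref{v0est}, since $d(x,0)\asymp\ep+|x|$. These data also satisfy the boundary conditions. The estimates below are therefore uniform in all cases.

By \eqref{sizes}, $\hat v$ is bounded and solves
\begin{equation}\label{vhat}
\hat v_s=\Delta\hat v-h^2\hat v+\hat u(y,h^{-b}s)
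\end{equation}
with a bounded source. So $|\nabla\hat v|\le C$, which proves the first assertion at every point. Next,
\[
\hat u_s=\nabla_y\cdot\big(h^b\phi(u)\nabla_y\hat u-\chi\hat u\,h^{b+1}\nabla_xv\big)+h^{2\alpha}g(u).
\]
Here $h^b\phi(u)\asymp1$, while $\hat u$, $h^{b+1}\nabla_xv$ and $h^{2\alpha}g(u)$ are bounded. The De Giorgi--Nash estimate, applied on time intervals of fixed length, bounds $\hat u$ in $C^{\sigma,\sigma/2}$ for some $\sigma\in(0,1)$. The source in \eqref{vhat} thus has $C^{\sigma,\sigma/2}$ norm at most $Ch^{-b\sigma/2}\le Ch^{-b/2}$. The Schauder estimate gives $|\hat v_s(0,0)|\le Ch^{-b/2}$, which is the second assertion.
\end{proof}

\subsection{The supply of cells and the conclusion}

The barriers in the next lemma are built from a flux whose divergence is of the size of $u^2$. Such a flux is available because of \eqref{key}.

\begin{lem}\label{bar}
There is $\mu_0\in(0,1]$ such that if $\mu<\mu_0$ and $\ep$ is small, then $|z|\le\frac\eta2v$ in $\bar\Om\times[0,T]$.
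\end{lem}

\begin{proof}
Writing radial functions as functions of $r$, define
\[
X=\Big(1-\frac{|x|^2}{R^2}\Big)\frac x{d^{2\alpha}},\qquad
Z(x,t)=\int_{|x|}^R\Big(1-\frac{r^2}{R^2}\Big)\frac{r\,dr}{d(r,t)^{2\alpha}f(v(r,t))}.
\]
Then $f(v)\nabla Z=-X$, and $X=0$ on $\partial\Om$. By Lemma \ref{reg},
\[
\big|\partial_t\,v(0,t)^{-2\ell}\big|\le C\lambda^{2\alpha-2-b/2}\le Cd^{2\alpha-2-b/2}.
\]
Hence the logarithmic time derivatives of $d^{2\alpha}$ and of $f(v)$ are both $O(d^{-2-b/2})$. Since $\alpha>2$, integration gives
\begin{equation}\label{Z}
0\le Z\le Cd^{-b},\qquad|\nabla Z|\le Cd^{-b-1},\qquad|Z_t|\le Cd^{-\alpha-b/2}.
\end{equation}
Let $\delta\in(0,1)$ and $\Lambda>0$ satisfy
\begin{equation}\label{LT}
\Lambda T^*\le\delta,
\end{equation}
and put
\[
\xi=\delta Z+\Lambda t,\qquad U_\pm=f(v\pm\xi),\qquad q_\pm=U_\pm/f(v).
\]
As long as \eqref{LT} holds, the constants below do not depend on $\Lambda$. By \eqref{sizes} and \eqref{Z} we have $0\le\xi\le C\delta v$. We require $\delta$ to be so small that $\xi\le\frac\eta2v$. Then $q_\pm\asymp1$ and $f'(v\pm\xi)\asymp d^{-2}$.

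Let $\mathcal PU=U_t-\chi\nabla\cdot\big(U\nabla(P(U)-v)\big)-g(U)$, so that $\mathcal Pu=0$. Since $P(U_\pm)-v=\pm\xi$,
\begin{equation}\label{PU}
\pm\mathcal PU_\pm=f'(v\pm\xi)\,(\Lambda\pm v_t+\delta Z_t)+\chi\delta\,\nabla\cdot(q_\pm X)\mp g(U_\pm).
\end{equation}
The definition of $d$ gives $\nabla\cdot(d^{-2\alpha}x)\ge(n-2\alpha)d^{-2\alpha}$. Therefore
\[
\nabla\cdot(q_\pm X)\ge\frac{q_\pm}{d^{2\alpha}}\Big[\Big(1-\frac{|x|^2}{R^2}\Big)\big(n-2\alpha-|x\cdot\nabla\log q_\pm|\big)-\frac{2|x|^2}{R^2}\Big].
\]
Furthermore,
\[
\nabla\log q_\pm=\Big(\frac{f'}f(v\pm\xi)-\frac{f'}f(v)\Big)\nabla v\pm\delta\,\frac{f'}f(v\pm\xi)\nabla Z,
\]
and $|x|(|\nabla v|+|\nabla Z|)\le Cv$. By \eqref{f}, the quantity $|x\cdot\nabla\log q_\pm|$ is bounded, and it is at most $C\delta+o(1)$ uniformly as $d\to0$. Fix $\delta$ so that also $C\delta\le(n-2\alpha)/2$ here. The square bracket is then bounded below by a positive constant where $d$ is small. Consequently
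\[
\nabla\cdot(q_\pm X)\ge cd^{-2\alpha}-C\qquad\text{in }\bar\Om\times[0,T].
\]
We insert this in \eqref{PU}, together with Lemma \ref{reg}, \eqref{Z} and $|g(U_\pm)|\le Cd^{-\alpha}+C\mu d^{-2\alpha}$. Since $\alpha+2+\frac b2=2\alpha-\frac b2$ and $d\le C$, we obtain
\[
\pm\mathcal PU_\pm\ge c_2\Lambda d^{-2}+(2c_2-C_2\mu)\,d^{-2\alpha}-C_2d^{-2\alpha+b/2},
\]
with $c_2,C_2>0$ independent of $\Lambda,\mu,\ep,\theta$ and $T$.

Let $\mu_0=\min\{1,c_2/C_2\}$. For $\mu<\mu_0$ the second term dominates the third wherever $d^{b/2}\le c_2/C_2$. Fix $\Lambda$ so large that the first term dominates the third elsewhere. Then take $\ep$ so small that \eqref{LT} holds. We have obtained
\[
\mathcal PU_-\le0\le\mathcal PU_+,\qquad\partial_\nu U_\pm=0,\qquad U_-(\cdot,0)\le u_0\le U_+(\cdot,0).
\]
With $v$ regarded as given, $\mathcal P$ is a scalar parabolic operator, and $u$ and $U_\pm$ are positive $C^{2,1}$ functions on $\bar\Om\times[0,T]$. The comparison principle gives $U_-\le u\le U_+$. This means that $|z|\le\xi\le\frac\eta2v$.
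\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mu<\mu_0$. Take $\ep$ as small as required above, and such that $C_\eta\ep^\alpha\le1$ for the constant in \eqref{near}. Write $\Tm(\theta)$ for the existence time corresponding to \eqref{v0}. By Lemma \ref{loc}, the set $\{(\theta,T)\in\Sigma:T<\Tm(\theta)\}$ is open in $\Sigma$. Let $\Sigma_0$ be its component containing the pairs $(0,T)$ with small $T$.

These pairs are admissible for sufficiently small $T$, because $z(\cdot,0)=0$ and $|x|^bv_0\le\frac14$ when $\theta=0$. By continuous dependence, the admissible pairs form a closed subset of $\Sigma_0$. By Lemmas \ref{end} and \ref{bar} and continuous dependence, this subset is also open. Hence every pair in $\Sigma_0$ is admissible.

We show by Kaplan's method \cite{Kaplan} that $(\Theta,T^*)$ is not admissible. If it were, then by \eqref{near} the function $V(y,s)=\ep^bv(\ep y,\ep^2s)$ would satisfy
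\[
V_s\ge\Delta V+\tfrac12V^\ell-1\ \text{ in }B_1\times[0,1],\qquad V\ge0,\qquad V(\cdot,0)\ge\Theta\ \text{ in }B_1 .
\]
Test by the first Dirichlet eigenfunction of $B_1$, normalized to have integral $1$. By Jensen's inequality we get a finite supersolution of \eqref{kap} on $[0,1]$, contrary to the choice of $\Theta$.

Thus $\Sigma_0\ne\Sigma$, and the arc $\Sigma_0$ has an endpoint $(\theta_*,T_*)\in\Sigma\setminus\Sigma_0$. At this point $\Tm(\theta_*)\le T_*\le T^*$. By Lemma \ref{loc}, the solution with $\theta=\theta_*$ blows up in finite time. Finally, \eqref{sizes} gives $u\le C|x|^{-\alpha}$ for all pairs in $\Sigma_0$. By continuous dependence the same bound holds for $\theta=\theta_*$ and all $t<\Tm(\theta_*)$.
\end{proof}

\end{document}
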